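\documentclass[10pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\grV}{\mathsf{grVect}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
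\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\begin{document}

\title{{\bf Cofree homotopy coalgebras\\ and representative functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the homology of the cofree $E_\infty$-coalgebra on an arbitrary chain complex $V$ over a perfect field, with no conilpotency, connectivity or finiteness assumption. It is the space of representative elements in the homology of $\prod_r (V^{\otimes r})^{h\Sigma_r}$. Explicitly, it is Sweedler's cofree cocommutative coalgebra on a product of copies of the homology of $V$ indexed by Dyer--Lashof operations.

In characteristic zero we also compute the cofree $L_\infty$-coalgebra and, for every $n$, the cofree $E_n$-coalgebra. They are strict cofree coalgebras on the homology of $V$, so Anel's formula applies to them. The same method gives the derived Sweedler dual of any $E_\infty$-algebra whose homology has finitely many relations.
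\end{abstract}

\tableofcontents

\section{Introduction}

We proceed in two stages. Section \ref{part1} reduces the computation of a cofree homotopy coherent coalgebra to a comparison of Andr\'e--Quillen cohomology groups. Section \ref{part2} carries out this comparison for the commutative, associative, Lie and Poisson operads.

\paragraph{Strict and coherent cofree coalgebras}

Let $P$ be an operad over a field $k$. The product $P^\wedge(V)=\prod_r[P(r),V^{\otimes r}]^{\Sigma_r}$ is in general too large to be a $P$-coalgebra. Anel \cite{Anel} proved that the cofree $P$-coalgebra $P^\vee(V)$ is the subspace of \emph{representative} elements of $P^\wedge(V)$, those which every co-operation sends to a finite sum of tensors. This extends results of Sweedler, Block--Leroux and Hazewinkel \cite{Sweedler,BL,Hazewinkel} and shortens a construction of Smith \cite{Smith}.

The coalgebras of topology and deformation theory usually satisfy their axioms only up to coherent homotopy. They live in the derived $\infty$-category $D(k)$, and there is a corresponding cofree coalgebra $P^\vee_h(V)$. Le Grignou--Lejay \cite{LL} developed the homotopy theory of strict coalgebras over cofibrant operads, and Petersen--Roca i Lucio--Yalin \cite{PRY} proved that it presents the coherent theory. These results do not give the homology of $P^\vee_h(V)$, and \cite{PRY} points to the lack of a usable description of cofree coalgebras as an obstacle. P\'eroux \cite{Peroux} expresses the cofree coalgebra on a double dual as an $\infty$-categorical Sweedler dual, itself defined by an adjoint functor theorem. The closest earlier work is that of Bachmann--Burklund \cite{BB}, used further by Riedel \cite{Riedel}. They identify certain \emph{pullbacks} of cofree $E_\infty$-coalgebras with chains on Eilenberg--Mac Lane spaces, by an argument with pro-objects that avoids computing the cofree coalgebras themselves. As far as we know, these have been described only in ranges where they reduce to conilpotent ones, as in rational homotopy theory \cite{Quillen}.

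\paragraph{Representative elements and Dyer--Lashof operations}

We write $\pi_*$ for homology. Let $S^\vee(N)$ be the strict cofree cocommutative coalgebra on a graded vector space $N$. Let $S_h^\vee(V)$ be the cofree $E_\infty$-coalgebra on $V\in D(k)$, and put $S^\wedge_h(V)=\prod_{r\geq0}(V^{\otimes r})^{h\Sigma_r}$. Our main result is the coalgebraic counterpart of the classical computation of the homology of free $E_\infty$-algebras.

\begin{thm*}[thm. \ref{main1}]
Let $k$ be a perfect field and $V\in D(k)$. The map $\pi_*S_h^\vee(V)\to\pi_*S_h^\wedge(V)$ is injective and the square
$$\xymatrix{
\pi_*S_h^\vee(V)\ar[r]\ar[d]&\pi_*S_h^\wedge(V)\otimes\pi_*S_h^\wedge(V)\ar[d]\\
\pi_*S_h^\wedge(V)\ar[r]&\pi_*S_h^\wedge(V\oplus V)
}$$
is cartesian. Moreover $\pi_*S^\vee_h(V)\cong S^\vee(Q(\pi_*V))$.
\end{thm*}

Here the bottom map is induced by the diagonal of $V$. In characteristic zero $Q(N)=N$. In characteristic $p$, $Q(N)$ is a product of shifted Frobenius twists of the components of $N$, indexed by admissible sequences (see section \ref{sectionmain}). The theorem also gives the mod $p$ homology of all cofree $E_\infty$-coalgebras over $\ZZ$ (corollary \ref{integral}).

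\medskip
In characteristic zero, the homology of a cofree coalgebra involves no new operations, and the answer is Anel's coalgebra itself. Let $\Pois_n$ be the operad of Poisson algebras with a bracket of degree $n-1$.

\begin{thm*}[thm. \ref{main3}, cor. \ref{En}]
Let $k$ have characteristic zero and let $P$ be $\Com$, $\Ass$, $\Lie$ or $\Pois_n$. Then $P^\vee_h(V)\simeq P^\vee(\pi_*V)$ for every $V\in D(k)$. In particular, for $2\leq n<\infty$, the cofree $E_n$-coalgebra on $V$ has homology $\Pois_n^\vee(\pi_*V)$.
\end{thm*}

The Lie case needs its own argument, because Lie coalgebras need not be unions of finite dimensional ones \cite{Michaelis}. We do not treat $E_n$ for $1<n<\infty$ in positive characteristic.

\medskip
Finally, the Sweedler dual $A^\circ$ of an algebra \cite{Sweedler,AJ} has an $\infty$-categorical version $A^\circ_h$ \cite{Peroux}.

\begin{thm*}[thm. \ref{main2}]
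Let $A$ be an $E_\infty$-algebra over a perfect field. If $\pi_*A$ is defined by finitely many relations, on any set of generators, then $\pi_*(A_h^\circ)\cong(\pi_*A)^\circ$.
\end{thm*}

\paragraph{Method}

As in \cite{BB,Heuts,PRY}, we pass to pro-objects, or dually to ind-objects, where the expected formula for the cofree coalgebra is correct. The problem becomes to \emph{compactify} a free algebra $R$. We filter $R$ by its Whitehead tower and observe that compactification commutes with taking the associated graded. This replaces $R$ by its homology ring and forgets the Dyer--Lashof operations. For $E_\infty$ this ring is a symmetric algebra, and its derived compactification turns out to be the classical one. The degeneration of an $E_\infty$-algebra to its homology is the idea behind Goerss--Hopkins theory \cite{GH,PV}. Here an adjunction takes the place of the obstruction theory.

\paragraph{Conventions}

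Category means $\infty$-category. Commutative, associative and Poisson (co)algebras are (co)unital. We write $\grV$ for the category of $\ZZ$-graded vector spaces with the Koszul sign rule, and $\Map$ and $\map$ for mapping spaces and spectra. Relative tensor products and cotangent complexes are derived, the latter in the $E_\infty$ sense.

\section{Compactification of algebras}\label{part1}

\subsection{Coalgebras as compact algebras}

Let $\cV$ be a presentably symmetric monoidal stable category. In a larger universe we form
$$\wt\cV=\Ind(\cV^{\op}).$$
The word \emph{small} keeps referring to the original universe. The category $\wt\cV$ is stable and presentably symmetric monoidal, and its compact objects are those of $\cV^{\op}$. We write $V^*$ for the compact object given by $V\in\cV$, and think of it as the dual of $V$ with its linearly compact topology. The inclusion $\cV^{\op}\to\wt\cV$ is symmetric monoidal and preserves small limits. A symmetric monoidal functor $F:\cV\to\cW$ extends to a symmetric monoidal functor $\wt F$ which preserves filtered colimits, and all colimits if $F$ is exact.

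\begin{hypo}\label{hypo}
We work in one of two situations.
\begin{enumerate}
\item $P$ is $\Com$ or $\Ass$, so that $P$-algebras are $E_\infty$- or $E_1$-algebras.
\item The field $k$ has characteristic zero and $P$ is an operad in finite dimensional graded vector spaces. Each $\cV$ receives an additive symmetric monoidal functor from finite dimensional graded vector spaces, and all functors $F$ are additive and compatible with it.
\end{enumerate}
\end{hypo}

In the second situation, $P$-algebras in $\wt\cV$ are algebras over the monad $X\mapsto\bigoplus_r(P(r)\otimes X^{\otimes r})_{\Sigma_r}$. Coinvariants are retracts, so $\wt F$ commutes with this monad even if $F$ is not exact. Thus in both situations $\wt F$ acts on $P$-algebras, and it is fully faithful on them if $F$ is fully faithful.

A $P$-algebra in $\wt\cV$ is called \emph{compact} if its underlying object is compact. The category of \emph{homotopy $P$-coalgebras} in $\cV$ is the opposite of the category of compact $P$-algebras. This is the usual definition for $\Com$ and $\Ass$, and that of \cite{Heuts,PRY} in general.

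A map of algebras $R\to R'$ is a \emph{$c$-equivalence} if $\Map(R',B)\to\Map(R,B)$ is an equivalence for every compact algebra $B$. Such maps are stable under composition, coproducts and cobase change. A \emph{compactification} of $R$ is a $c$-equivalence from $R$ to a compact algebra. With this language, $P_h^\vee(V)^*$ is by definition the compactification of the free $P$-algebra on $V^*$.

\begin{lemma}\label{existence}
Let $R$ be an $E_\infty$-algebra in $\wt\cV$ whose underlying object is a small colimit of compact objects. Then $R$ has a compactification.
\end{lemma}
\begin{proof}
Colimits of coalgebras are computed in $\cV$, so $C\mapsto\Map(R,C^*)$ sends small colimits to limits. The bar resolution of $R$ shows that its values are small. The category of $E_\infty$-coalgebras in $\cV$ is presentable \cite[Cor.~3.1.4]{Ell}, so this functor is representable.
\end{proof}

\subsection{Change of base}

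\begin{lemma}\label{basechange}
Let $F:\cV\to\cW$ be symmetric monoidal and preserve small limits and colimits.
\begin{enumerate}
\item $\wt F$ preserves $c$-equivalences and compactifications.
\item If $F$ is conservative, then $\wt F$ reflects $c$-equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $F$ has a left adjoint $\ell$. The right adjoint $\rho$ of $\wt F$ is the ind-extension of $\ell^{\op}$, so it preserves compact objects. Since $\wt F$ is symmetric monoidal and preserves colimits, the adjunction lifts to $P$-algebras. Now (1) follows from $\Map(\wt FR,B)\simeq\Map(R,\rho B)$.

For (2), let $B$ be a compact algebra in $\wt\cV$. The terms of the cosimplicial algebra $(\rho\wt F)^{\bullet+1}B$ have the form $\rho B'$ with $B'$ compact. Its coaugmentation by $B$ becomes split after applying $\wt F$. As $F$ is conservative and preserves geometric realizations, $B$ is the totalization in $\cV^{\op}$, hence also in algebras. If $\wt Ff$ is a $c$-equivalence, then $\Map(f,B)$ is therefore a limit of equivalences.
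\end{proof}

\subsection{The Whitehead filtration}

Let $\cF$ be the category of complete decreasing $\ZZ$-filtrations in $D(k)$, with the completed tensor product. Let $\cG$ be the category of $\ZZ$-graded objects of $D(k)$. The functor $\gr:\cF\to\cG$ is symmetric monoidal and conservative, and it preserves small limits and colimits. We identify $\grV$ with the full subcategory of $\cG$ of objects whose piece of weight $n$ is concentrated in degree $n$ for all $n$.

\begin{lemma}\label{whitehead}
The functor $\nu:D(k)\to\cF$, $V\mapsto(\tau_{\geq n}V)_n$, is symmetric monoidal and fully faithful, and $\gr\nu V=\pi_*V$. Its image consists of the objects whose associated graded lies in $\grV$.
\end{lemma}
\begin{proof}
The Whitehead tower is lax symmetric monoidal. By the K\"unneth formula its structure maps are equivalences on $\gr$, hence equivalences. For degree reasons, maps $\nu V\to\nu V'$ are the same as maps from $\nu V$ to the constant filtration on $V'$, that is, maps $V\to V'$. Suppose finally that $X\in\cF$ has $\gr X\in\grV$. By completeness $X^n$ is $n$-connective, and $X^{-\infty}/X^n$ lies in degrees $<n$. So $X=\nu(X^{-\infty})$.
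\end{proof}

In situation (2) of hypothesis \ref{hypo}, graded vector spaces map to $D(k)$ as complexes with zero differential, and then to $\cF$ and $\cG$ by $\nu$ and $\gr$. Put
$$\cA=\Ind(\grV^{\op})\subset\wt\cG,\qquad \pi=\wt{\gr}\circ\wt\nu:\wt{D(k)}\longrightarrow\cA.$$
The functor $\pi$ is symmetric monoidal, preserves filtered colimits, and sends $V^*$ to $(\pi_*V)^*$. Objects and algebras of $\wt\cG$ that lie in $\cA$ are called \emph{discrete}.

\begin{prop}\label{reduction}
Let $R$ be a $P$-algebra in $\wt{D(k)}$.
\begin{enumerate}
\item Let $f:R\to A$ be a map to a compact algebra. If $\pi f$ is a compactification in $\wt\cG$, then $f$ is a compactification.
\item Let $P=\Com$ and let $R$ be a small filtered colimit of compact objects. If $\pi R$ has a discrete compactification $H$ in $\wt\cG$, then $R$ has a compactification $A$, and $\pi A\cong H$ under $\pi R$.
\end{enumerate}
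\end{prop}
\begin{proof}
(1) By lemma \ref{basechange}(2), $\wt\nu f$ is a $c$-equivalence. The functor $\wt\nu$ is fully faithful and preserves compact algebras, so $f$ is a $c$-equivalence.

(2) By lemma \ref{existence}, $\wt\nu R$ has a compactification $A'$ in $\wt\cF$. By lemma \ref{basechange}(1), $\wt{\gr}A'\simeq H$, which is discrete. Lemma \ref{whitehead} then shows that $\wt\nu R\to A'$ is the image of a map $R\to A$ with $A$ compact. We conclude by (1).
\end{proof}

\subsection{Discrete algebras}

The compact objects of the abelian category $\cA$ are the linearly compact graded vector spaces, with their completed tensor product. We shall use the following consequences of the semisimplicity of $\grV$. Compact objects are projective in $\cA$ and are stable under kernels, cokernels, extensions and small limits. Cofiltered limits of compact objects are exact and commute with tensor products of compact objects. The tensor product of $\cA$ is exact. An ordinary graded vector space is regarded as an object of $\cA$, namely the union of its finite dimensional subspaces.

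The category $\cG$ has a left and right complete $t$-structure with heart $\grV$, for which the tensor product is $t$-exact. It induces a $t$-structure on $\wt\cG$ with heart $\cA$, whose homology objects we denote by $H_j$. The localizing subcategory generated by the heart is the derived category $D(\cA)$. All cotangent complexes below are computed there.

For a discrete algebra $A$ and a discrete $A$-module $M$, let $\Der(A,M)$ be the spectrum of derived $P$-derivations. Its homotopy groups are the Andr\'e--Quillen cohomology groups of $A$ with coefficients in $M$.

\begin{lemma}\label{criterion}
Let $A\to H$ be a map of discrete $P$-algebras with $H$ compact. Suppose that
\begin{enumerate}
\item[(a)] every map from $A$ to a discrete compact algebra extends uniquely to $H$;
\item[(b)] $\Der(H,M)\to\Der(A,M)$ is an equivalence for every discrete compact $H$-module $M$.
\end{enumerate}
Then $A\to H$ is a compactification in $\wt\cG$.
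\end{lemma}
\begin{proof}
Let $B$ be a compact algebra. Since $A$ and $H$ are connective, we may replace $B$ by the compact algebra $\tau_{\geq0}B$. Then $B=\lim_m\tau_{\leq m}B$, because this holds in $\cG^{\op}$. For $m\geq1$ the algebra $\tau_{\leq m}B$ is a square-zero extension of $\tau_{\leq m-1}B$, that is, a pullback
$$\tau_{\leq m}B=\tau_{\leq m-1}B\times_{H_0B\oplus\Sigma^{m+1}H_mB}H_0B.$$
For $\Com$ and $\Ass$ this is \cite[Cor.~7.4.1.28]{HA}. In characteristic zero it is the usual statement about truncations of dg algebras. By (a), $A$ and $H$ have the same maps to $H_0B$. By (a) and (b), they have the same maps to $H_0B\oplus\Sigma^{m+1}H_mB$. The claim follows by induction on $m$ and passage to the limit.
\end{proof}

\section{Homotopy representative functions}\label{part2}

\subsection{Representative functions}

Let $A\in\cA$ be a small colimit of compact objects. Write $A^\dagger$ for the graded vector space of maps from $A$ to the shifts of $k$, so that $\Hom(A,N^*)=\Hom(N,A^\dagger)$. A \emph{point} of $A$ is a map from a shift of $k$ to $A$. Elements of $A^\dagger$ are determined by their values on points, and elements of $(A\otimes A)^\dagger$ by their values on pairs of points. In particular $A^\dagger\otimes A^\dagger\subset(A\otimes A)^\dagger$.

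If $A$ is a commutative algebra with product $m$, its \emph{representative functions} are the elements of
$$A^\circ=\{f\in A^\dagger\ :\ m^\dagger f\in A^\dagger\otimes A^\dagger\}.$$
For an ordinary algebra this is the Sweedler dual. The next proof is the translation argument of \cite{Sweedler,BL,Anel}.

\begin{lemma}\label{repr}
$A^\circ$ is a cocommutative coalgebra, and $A\to(A^\circ)^*$ is the universal map to a discrete compact commutative algebra.
\end{lemma}
\begin{proof}
We omit Koszul signs. Let $m^\dagger f=\sum g_i\otimes h_i$ with the $h_i$ homogeneous and linearly independent, and choose points $a_j$ with $h_i(a_j)=\delta_{ij}$. Then $g_j=f(-\cdot a_j)$, and associativity gives $m^\dagger g_j=\sum_ig_i\otimes h_i(-\cdot a_j)$. So $g_j\in A^\circ$. By symmetry,
$$m^\dagger f\in(A^\circ\otimes A^\dagger)\cap(A^\dagger\otimes A^\circ)=A^\circ\otimes A^\circ.$$
The coalgebra axioms are checked on points. Finally, an algebra map $A\to C^*$ is a linear map $C\to A^\dagger$ compatible with the counit and the coproduct, and such a map lands in $A^\circ$.
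\end{proof}

\subsection{Symmetric algebras}

For $W\in\cA$, let $S(W)=\bigoplus_nS^n(W)$ be the free commutative algebra in $\cA$, where $S^n(W)=(W^{\otimes n})_{\Sigma_n}$. In positive characteristic it is not a free $E_\infty$-algebra. For a compact $K=N^*$, put $\wh S(K)=S^\vee(N)^*$. This is the universal discrete compact algebra under $S(K)$.

The functor $S^\vee$ preserves products, so $S(K)\to\wh S(K)$ is a map of Hopf algebras. It also preserves filtered colimits, since every coalgebra is a union of finite dimensional ones. Thus $\wh S$ preserves cofiltered limits.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $K$ is finite dimensional and $M$ is a finitely generated graded $S(K)$-module, then $M\otimes_{S(K)}\wh S(K)$ is discrete and compact.
\item For every compact $K$, we have $k\otimes_{S(K)}\wh S(K)\simeq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $\wh S(K)=\lim S(K)/I$, where $I$ ranges over the graded ideals of finite codimension. By the Artin--Rees lemma, $M\mapsto\lim M/IM$ is exact on finitely generated modules. Applying this to a resolution of $M$ by finite free modules, we find that the tensor product is $\lim M/IM$. For $M=k$ it is $k$.

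(2) Let $\Lambda^iK\subset K^{\otimes i}$ be the intersection of the kernels of the $i-1$ maps that multiply two adjacent factors into $S^2(K)$. For $K$ finite dimensional, the Koszul complex $S(K)\otimes\Lambda^\bullet K$ resolves $k$. By (1), so does $\wh S(K)\otimes\Lambda^\bullet K$. A general $K$ is a cofiltered limit of finite dimensional objects, and $S^n$, $\Lambda^i$, $\wh S$ and $\otimes$ commute with this exact limit. Hence $S(K)\otimes\Lambda^\bullet K$ is still a resolution of $k$, weight by weight, and so is $\wh S(K)\otimes\Lambda^\bullet K$. The first is a free resolution, so the second computes the tensor product.
\end{proof}

\begin{lemma}\label{hopf}
\begin{enumerate}
\item For a commutative Hopf algebra $A$ in $\cA$, there is a natural equivalence $\Sigma L_A\simeq A\otimes L_{k/A}$.
\item For $K$ compact, $L_{k/S(K)}\simeq L_{k/\wh S(K)}$ and $L_{\wh S(K)/S(K)}\simeq0$.
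\end{enumerate}
\end{lemma}
\begin{proof}
(1) The transitivity sequence of $A\to A\otimes A\to A$ gives $\Sigma L_A\simeq L_{A/A\otimes A}$. The shear automorphism of $A\otimes A$ turns the product into $\mathrm{id}\otimes\epsilon$, where $\epsilon$ is the counit. The cotangent complex of this map is $A\otimes L_{k/A}$.

(2) The first claim follows from lemma \ref{koszul}(2) by base change. The second follows from the first and (1).
\end{proof}

Put $\Gamma(W)=L_{k/S(W)}$. This functor preserves direct sums, because $S$ turns them into coproducts of algebras. The weight grading of $S(W)$ gives a decomposition $\Gamma(W)=\bigoplus_{n\geq1}\Gamma^n(W)$. In positive characteristic $\Gamma$ has a lot of higher homology (compare \cite{RR}). We only need the following property of it, and this is the only place where perfectness is used.

\begin{lemma}\label{products}
Let $k$ be perfect and fix $n$ and $j$. There is a functor $F:\grV\to\grV$ with $H_j\Gamma^n(N^*)=F(N)^*$, and $F$ preserves small products.
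\end{lemma}
\begin{proof}
Consider the functors from compact objects to $\cA$ which take compact values, commute with cofiltered limits and preserve finite dimensional objects. This class is stable under kernels, cokernels and extensions. It contains the functors
$$K\mapsto S^{a_1}(K)\otimes\dots\otimes S^{a_r}(K).$$
Now $\Sigma^{-1}\Gamma(K)$ is the realization of the bar construction on the augmentation ideal of $S(K)$ for the monad $X\mapsto\bigoplus_{r\geq1}(X^{\otimes r})_{h\Sigma_r}$, see \cite{Basterra}. In weight $n$, each term is a finite sum of homotopy orbits, under finite groups, of the functors above with $a_1+\dots+a_r=n$. The associated spectral sequences lie in the first quadrant, so $H_j\Gamma^n$ belongs to our class.

Thus $F$ exists, is additive and preserves filtered colimits. If $k_d$ denotes $k$ in degree $d$, then $F(k_d)$ is finite dimensional and concentrated in degree $nd$.

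For $\lambda\in k^\times$, multiplication by $\lambda^n$ in each weight $n$ is a symmetric monoidal automorphism of the identity of weight-graded objects. On $S(K)$ it is $S(\lambda)$. Hence $F(\lambda\cdot\mathrm{id})=\lambda^n\cdot\mathrm{id}$. If $F\neq0$, additivity shows that $\sigma:\lambda\mapsto\lambda^n$ is a field endomorphism of $k$. So either $k$ is finite, or $n$ is a power of the characteristic exponent. In both cases $\sigma$ is bijective, since $k$ is perfect. We obtain
$$F(N)=\bigoplus_dF(k_d)\otimes(k\otimes_{\sigma,k}N_d).$$
Each summand preserves products, and different summands lie in different degrees. So $F$ preserves products.
\end{proof}

\begin{prop}\label{symmetric}
Let $k$ be perfect, let $W=\bigoplus_iN_i^*$ be a small direct sum of compact objects of $\cA$, and let $K=(\prod_iN_i)^*$. Then $S(W)\to\wh S(K)$ is a compactification of $E_\infty$-algebras in $\wt\cG$.
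\end{prop}
\begin{proof}
We apply lemma \ref{criterion}. Condition (a) holds because $W$ and $K$ have the same maps to compact objects.

The map $S(W)\to\wh S(K)$ is a map of Hopf algebras. By lemma \ref{hopf}, condition (b) follows if
$$\map(\Gamma(K),E^*)\longrightarrow\map(\Gamma(W),E^*)$$
is an equivalence for every $E\in\grV$. Fix $n$ and $j$ and let $F$ be as in lemma \ref{products}. The objects
$$H_j\Gamma^n(K)=F\Big(\prod_iN_i\Big)^*\qquad\text{and}\qquad H_j\Gamma^n(W)=\bigoplus_iF(N_i)^*$$
are projective. So on homotopy groups our map is a product, over $n$, of the maps
$$\Hom\Big(E,F\Big(\prod_iN_i\Big)\Big)\longrightarrow\Hom\Big(E,\prod_iF(N_i)\Big).$$
These are bijective by lemma \ref{products}.
\end{proof}

\subsection{Cofree $E_\infty$-coalgebras and Sweedler duals}\label{sectionmain}

We recall the indexing of Dyer--Lashof operations in characteristic $p$. For $p$ odd, consider sequences $I=(\epsilon_1,s_1,\dots,\epsilon_\ell,s_\ell)$ with $s_i\in\ZZ$ and $\epsilon_i\in\{0,1\}$. Such a sequence is \emph{admissible} if $s_{i-1}\leq ps_i-\epsilon_i$ for $2\leq i\leq\ell$. We put
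$$|I|=\sum_{i\geq1}\big(2s_i(p-1)-\epsilon_i\big),\qquad e(I)=2s_1-\sum_{i\geq2}\big(2s_i(p-1)-\epsilon_i\big).$$
For $p=2$, a sequence $I=(s_1,\dots,s_\ell)$ is admissible if $s_{i-1}\leq2s_i$, and we put $|I|=\sum s_i$ and $e(I)=s_1-\sum_{i\geq2}s_i$. The empty sequence is admissible with $e=\infty$. In characteristic zero it is the only sequence.

The classical theorem is as follows \cite[IX.2.1]{BMMS}, see also \cite{CLM}. The homology of the free $E_\infty$-algebra on a graded vector space is the free graded commutative algebra on the classes $Q^Ix$, where $x$ runs through a homogeneous basis and $I$ is admissible with $e(I)>|x|$. The operation $Q^I$ raises degrees by $|I|$, is additive, and satisfies $Q^I(\lambda x)=\lambda^{p^\ell}Q^Ix$.

Write $N^{(\ell)}$ for the extension of scalars along $\lambda\mapsto\lambda^{p^\ell}$. For $N\in\grV$, define
$$Q(N)_t=\prod_{\substack{I\text{ admissible}\\ e(I)+|I|+t>0}}\big(N_{t+|I|}\big)^{(\ell(I))}.$$

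\begin{thm}\label{main1}
Let $k$ be a perfect field and $V\in D(k)$.
\begin{enumerate}
\item There is a natural isomorphism of coalgebras $\pi_*S_h^\vee(V)\cong S^\vee(Q(\pi_*V))$.
\item The map $\pi_*S_h^\vee(V)\to\pi_*S_h^\wedge(V)$ is injective. Its image consists of the classes whose image in $\pi_*S_h^\wedge(V\oplus V)$ lies in $\pi_*S_h^\wedge(V)\otimes\pi_*S_h^\wedge(V)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may take $V$ to be $N=\pi_*V$ with zero differential. Put $K=N^*$ and let $R=\bigoplus_r(K^{\otimes r})_{h\Sigma_r}$ be the free $E_\infty$-algebra on $K$ in $\wt{D(k)}$. The homotopy orbits are colimits over the skeleta of $B\Sigma_r$, so
$$\pi R=\bigoplus_{r,j\geq0}H_j(\Sigma_r;K^{\otimes r}),$$
where the summand of bidegree $(r,j)$ is shifted by $j$. The product respects the bidegree. Each summand is compact and commutes with cofiltered limits in $K$.

We claim that $\pi R$ is a symmetric algebra. First let $K$ be finite dimensional. For $e(I)>d$, the operation $Q^I$ is a linear map from $(K_d)^{(\ell)}$ to the summand of bidegree $(p^\ell,j)$, where $j=d+|I|-p^\ell d$. Let $W_{\ell,j}(K)$ be the sum of these sources over all pairs $(I,d)$ with given $\ell$ and $j$, each placed in degree $d+|I|=p^\ell d+j$. For given $\ell$, $j$ and $d$ there are finitely many $I$. By the classical theorem, we have a natural isomorphism
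\begin{equation}\label{freehomology}
S\Big(\bigoplus_{\ell,j}W_{\ell,j}(K)\Big)\longrightarrow\pi R.
\end{equation}
Extend $W_{\ell,j}$ to all compact $K$ by cofiltered limits. Only finitely many $W_{\ell,j}$ contribute to a given bidegree of the left side. So in each bidegree, both sides of \eqref{freehomology} commute with cofiltered limits in $K$. Therefore \eqref{freehomology} extends to an isomorphism of algebras for every compact $K$.

Write $W_{\ell,j}(N^*)=N_{\ell,j}^*$. Since $K_d$ is dual to $N_{-d}$, we have $\prod_{\ell,j}N_{\ell,j}=Q(N)$. By proposition \ref{symmetric}, $\pi R$ has the discrete compactification $S^\vee(Q(N))^*$ in $\wt\cG$. Proposition \ref{reduction}(2) now gives (1).

By lemma \ref{repr}, the same proposition identifies $\pi_*S_h^\vee(V)$ with $(\pi R)^\circ\subset(\pi R)^\dagger$. We have
$$(\pi R)^\dagger=\prod_{r,j}H^j(\Sigma_r;N^{\otimes r})=\pi_*S_h^\wedge(V).$$
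Moreover $R\otimes R$ is free on $K\oplus K$, so $(\pi R\otimes\pi R)^\dagger=\pi_*S_h^\wedge(V\oplus V)$. The product of $R$ is induced by the fold map of $K$, which is dual to the diagonal of $V$. This proves (2).
\end{proof}

\begin{ex}
Let $k=\FF_2$ and $V=\Sigma k$. Then $Q(\pi_*V)$ is $k^{\mathbb N}$ in degree $1$, from the sequences $(0,\dots,0)$. It is $k$ in degree $0$, from the sequence $(1)$, and it is nonzero in every negative degree. So the cofree $E_\infty$-coalgebra on this connected complex is not bounded below. Its homology has one irreducible component for each closed point of the affine line over $\FF_2$.
\end{ex}

\begin{cor}\label{integral}
Let $C$ be the cofree $E_\infty$-coalgebra over $\ZZ$ on $V\in D(\ZZ)$. Then $\pi_*(\FF_p\otimes C)\cong S^\vee(Q(\pi_*(\FF_p\otimes V)))$ for every prime $p$.
\end{cor}
\begin{proof}
The functor $\FF_p\otimes-:D(\ZZ)\to D(\FF_p)$ preserves limits and colimits. By lemma \ref{basechange}(1) it preserves cofree coalgebras.
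\end{proof}

Let now $A$ be an $E_\infty$-algebra in $D(k)$. Its \emph{derived Sweedler dual} $A_h^\circ$ is the $E_\infty$-coalgebra representing $C\mapsto\Map(A,[C,k])$, where $[C,k]$ is the dual algebra of $C$.

\begin{thm}\label{main2}
Let $k$ be perfect. If $\pi_*A$ is the quotient of a free graded commutative algebra by a finitely generated ideal, then $\pi_*(A_h^\circ)\cong(\pi_*A)^\circ$.
\end{thm}
\begin{proof}
Let $\iota:D(k)\to\wt{D(k)}$ be the symmetric monoidal functor that preserves small colimits and sends a perfect complex $E$ to the compact object $[E,k]^*$. Algebra maps $\iota A\to C^*$ are the same as algebra maps $A\to[C,k]$. So $(A_h^\circ)^*$ is the compactification of $\iota A$, and $\pi\iota A=\pi_*A$.

The relations involve finitely many generators, so $\pi_*A=S(W)\otimes S(K)/J$ with $K$ finite dimensional. The first factor has a discrete compactification by proposition \ref{symmetric}. For the second, take the cobase change of $S(K)\to\wh S(K)$ along $S(K)\to S(K)/J$. It is a $c$-equivalence, and its target is discrete and compact by lemma \ref{koszul}(1). The tensor product of these two compactifications is a discrete compactification of $\pi_*A$. We conclude by proposition \ref{reduction}(2) and lemma \ref{repr}.
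\end{proof}

\begin{rem}
The hypothesis on relations cannot be dropped. In characteristic zero, let $A=k\oplus W$ be the square-zero algebra on an infinite dimensional space $W$ in degree $0$. Homotopy classes of maps $A\to k\oplus\Sigma k$ are the symmetric bilinear forms on $W$. Only the forms of finite rank extend to $(A^\circ)^*$. So $A^\circ$ is not the derived Sweedler dual of $A$.
\end{rem}

\subsection{Associative, Lie and Poisson coalgebras}

In this section $k$ has characteristic zero, except in lemma \ref{ass}. Let $N\in\grV$ and $K=N^*$. The free algebra $P(K)$ in $\cA$ is also free in $\wt\cG$, so $\Der(P(K),M)=\Hom(K,M)$. By the definition of $P^\vee$, the map $P(K)\to P^\vee(N)^*$ satisfies condition (a) of lemma \ref{criterion}. Applying this condition to square-zero extensions gives
\begin{equation}\label{degreezero}
\pi_0\Der(P^\vee(N)^*,M)=\Hom(K,M)
\end{equation}
for every discrete compact module $M$.

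We shall use the standard complexes computing $\Der$. They come from resolutions of the operads \cite[Ch.~12]{LV}, so they are valid in $\cA$.

\begin{lemma}\label{ass}
Over any field, $\Ass(K)\to\Ass^\vee(N)^*$ is a compactification in $\wt\cG$.
\end{lemma}
\begin{proof}
Let $H$ be the target and $\Omega$ the kernel of $H\otimes H\to H$. Then $\Der(H,M)$ is the spectrum of bimodule maps $\Omega\to M$. The bimodules $\Omega$ and $H\otimes K\otimes H$ are compact, and by \eqref{degreezero} they corepresent the same functor on discrete compact bimodules. So they are isomorphic. This gives condition (b).
\end{proof}

The next proof kills cohomology classes in modules coinduced from open subalgebras. Such modules are a classical tool for linearly compact Lie algebras \cite{Blattner,Guillemin}.

\begin{lemma}\label{lie}
The map $\Lie(K)\to\Lie^\vee(N)^*$ is a compactification in $\wt\cG$.
\end{lemma}
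\begin{proof}
Let $\fg$ be the target. For a discrete compact $\fg$-module $M$, let $H^*(\fg,M)$ be the cohomology of the Chevalley--Eilenberg complex $\Hom(\Lambda^\bullet\fg,M)$. It equals $\Ext^*_{U\fg}(k,M)$, where $U\fg$ is the enveloping algebra in $\cA$. For $s\geq1$ we have $\pi_{-s}\Der(\fg,M)=H^{s+1}(\fg,M)$. In view of \eqref{degreezero}, we must prove that $H^s(\fg,M)=0$ for all $s\geq2$ and all $M$.

A $2$-cocycle defines a compact extension of $\fg$ by $M$. The map $K\to\fg$ lifts to this extension, which therefore splits by the universal property of $\fg$. So $H^2(\fg,M)=0$.

Let $s\geq3$ and let $\xi\in H^s(\fg,M)$ be represented by a cocycle $z$. Consider a finite dimensional quotient $q:M\to E$ of the underlying compact object. The maps
$$qz:\Lambda^s\fg\to E\qquad\text{and}\qquad\fg\otimes M\to M\to E$$
factor through tensor products of finite dimensional quotients. So there is an open graded subspace $O\subset\fg$ such that both vanish whenever one argument from $\fg$ lies in $O$. Put
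$$\fh=\{x\in O\ :\ [x,\fg]\subset O\}.$$
This subspace is open, because $\fg\otimes\fg\to\fg/O$ factors in the same way. It is a subalgebra by the Jacobi identity. The map $q$ is $\fh$-linear for the trivial action on $E$, and the image of $\xi$ in $H^s(\fh,E)$ is zero.

By the Poincar\'e--Birkhoff--Witt theorem, $U\fg\cong U\fh\otimes S(\fg/\fh)$ as $U\fh$-modules. So the coinduced $\fg$-module
$$M_q=\underline{\Hom}_{U\fh}(U\fg,E)\cong\prod_{i\geq0}\underline{\Hom}\big(S^i(\fg/\fh),E\big)$$
is a product of finite dimensional objects, hence compact. Here $\underline{\Hom}$ is the internal hom of $\cA$. Shapiro's lemma gives $H^s(\fg,M_q)=H^s(\fh,E)$. Thus the map $M\to M_q$ adjoint to $q$ kills $\xi$.

The product $M'=\prod_qM_q$ is a compact module, and $M\to M'$ is injective and kills $\xi$. So $\xi$ comes from $H^{s-1}(\fg,M'/M)$. This group vanishes by induction on $s$, since $M'/M$ is compact.
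\end{proof}

Let $\Lie_n$ be the operad of Lie algebras with a bracket of degree $n-1$. Lemma \ref{lie} applies to it after a shift of degrees.

\begin{lemma}\label{pois}
The map $\Pois_n(K)\to\Pois_n^\vee(N)^*$ is a compactification in $\wt\cG$, and $\Pois_n^\vee(N)\cong S^\vee(\Lie_n^\vee(N))$.
\end{lemma}
\begin{proof}
Put $\fg=\Lie_n^\vee(N)^*$. Since $\Pois_n=\Com\circ\Lie_n$ as a right $\Lie_n$-module, the forgetful functor from $\Pois_n$-algebras to $\Lie_n$-algebras in $\wt\cG$ has the symmetric algebra as its left adjoint. The forgetful functor preserves compact algebras, so its left adjoint preserves $c$-equivalences. By lemma \ref{lie},
$$\Pois_n(K)=S(\Lie_n(K))\longrightarrow S(\fg)$$
is a $c$-equivalence. It remains to treat the map $S(\fg)\to H=\wh S(\fg)$.

By lemma \ref{hopf}(2), $L_H\simeq H\otimes_{S(\fg)}L_{S(\fg)}\simeq H\otimes\fg$. So multiderivations of $H$ with values in an $H$-module correspond bijectively to their restrictions to $\fg$. In particular the bracket extends uniquely to a biderivation of $H$. Its antisymmetry and the Jacobi identity express the vanishing of multiderivations which vanish on $\fg$, so $H$ is a Poisson algebra.

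Let $S(\fg)\to B$ be a Poisson map to a discrete compact algebra. It extends uniquely to a map of commutative algebras $H\to B$. The failure of this extension to preserve brackets is a biderivation vanishing on $\fg$, hence zero. This proves condition (a) of lemma \ref{criterion}.

For a Poisson algebra $A$, the Koszul complex computing $\Der(A,M)$ is the total complex of a Harrison and a Chevalley--Eilenberg differential \cite{FressePois,CW}. Filtering out the latter gives a natural complete filtration indexed by $s\geq1$. Up to shifts, its layer of index $s$ is the spectrum of $A$-linear maps to $M$ from the $s$-th symmetric power over $A$ of a shift of the commutative cotangent complex $L_A$. Since $L_H\simeq H\otimes_{S(\fg)}L_{S(\fg)}$, the map $S(\fg)\to H$ induces an equivalence on every layer. This proves condition (b).

So $\Pois_n(K)\to H$ is a compactification in $\wt\cG$. Testing it on discrete compact algebras shows that $H=\Pois_n^\vee(N)^*$.
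\end{proof}

\begin{thm}\label{main3}
Let $k$ have characteristic zero and let $P$ be $\Com$, $\Ass$, $\Lie$ or $\Pois_n$. For every $V\in D(k)$, the strict cofree coalgebra $P^\vee(\pi_*V)$, with zero differential, is a cofree homotopy $P$-coalgebra on $V$. For $P=\Ass$ this holds over every field.
\end{thm}
\begin{proof}
Choose an equivalence $V\simeq N=\pi_*V$ and let $R$ be the free $P$-algebra on $N^*$ in $\wt{D(k)}$. The projection $P^\vee(N)\to N$ induces a map $f:R\to P^\vee(N)^*$, and $\pi f$ is the canonical map $P(N^*)\to P^\vee(N)^*$. This is a compactification in $\wt\cG$ by proposition \ref{symmetric} and lemmas \ref{ass}, \ref{lie} and \ref{pois}. By proposition \ref{reduction}(1), $f$ is a compactification.
\end{proof}

\begin{cor}\label{En}
Let $k$ have characteristic zero and let $2\leq n<\infty$. The homology of the cofree $E_n$-coalgebra on $V\in D(k)$ is
$$\Pois_n^\vee(\pi_*V)\cong S^\vee\big(\Lie_n^\vee(\pi_*V)\big).$$
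\end{cor}
\begin{proof}
The operad of $k$-chains on $E_n$ is equivalent to $\Pois_n$ \cite{Tamarkin,FresseBook,FW}. So $E_n$-algebras and $\Pois_n$-algebras in $\wt{D(k)}$ form equivalent categories, compatibly with underlying objects. Now apply theorem \ref{main3} and lemma \ref{pois}.
\end{proof}

\begin{rem}
In theorem \ref{main3}, the functor $P^\vee$ has to be applied to the homology of $V$. The strict functor $S^\vee$ does not preserve quasi-isomorphisms, because distinct $0$-cycles of a complex give group-like cycles which remain independent in homology (compare \cite{LL}). Once $V$ is replaced by its homology, the one-step formula of \cite{Anel} computes the cofree homotopy coalgebra for all the operads of theorem \ref{main3}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Anel} M. Anel, \emph{Cofree coalgebras over operads and representative functions}, arXiv:1409.4688.
\bibitem{AJ} M. Anel, A. Joyal, \emph{Sweedler theory of (co)algebras and the bar-cobar constructions}, arXiv:1309.6952.
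\bibitem{BB} T. Bachmann, R. Burklund, \emph{$\mathbb{E}_\infty$-coalgebras and $p$-adic homotopy theory}, arXiv:2402.15850.
\bibitem{Basterra} M. Basterra, \emph{Andr\'e--Quillen cohomology of commutative $S$-algebras}, J. Pure Appl. Algebra 144 (1999).
\bibitem{Blattner} R. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969).
\bibitem{BL} R. Block, P. Leroux, \emph{Generalized dual coalgebras of algebras, with applications to cofree coalgebras}, J. Pure Appl. Algebra 36 (1985).
\bibitem{BMMS} R. Bruner, J. P. May, J. McClure, M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, 1986.
\bibitem{CW} D. Calaque, T. Willwacher, \emph{Triviality of the higher formality theorem}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{CLM} F. Cohen, T. Lada, J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, 1976.
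\bibitem{FressePois} B. Fresse, \emph{Th\'eorie des op\'erades de Koszul et homologie des alg\`ebres de Poisson}, Ann. Math. Blaise Pascal 13 (2006).
\bibitem{FresseBook} B. Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Amer. Math. Soc., 2017.
\bibitem{FW} B. Fresse, T. Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. 22 (2020).
\bibitem{GH} P. Goerss, M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured ring spectra, Cambridge Univ. Press, 2004.
\bibitem{Guillemin} V. Guillemin, \emph{A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras}, J. Differential Geom. 2 (1968).
\bibitem{Hazewinkel} M. Hazewinkel, \emph{Cofree coalgebras and multivariable recursiveness}, J. Pure Appl. Algebra 183 (2003).
\bibitem{Heuts} G. Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, preprint, 2024.
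\bibitem{LL} B. Le Grignou, D. Lejay, \emph{Homotopy theory of linear coalgebras}, arXiv:1803.01376.
\bibitem{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Ell} J. Lurie, \emph{Elliptic cohomology I: spectral abelian varieties}, preprint.
\bibitem{Michaelis} W. Michaelis, \emph{Lie coalgebras}, Adv. Math. 38 (1980).
\bibitem{Peroux} M. P\'eroux, \emph{The coalgebraic enrichment of algebras in higher categories}, arXiv:2006.09408.
\bibitem{PRY} D. Petersen, V. Roca i Lucio, S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.
\bibitem{PV} P. Pstr\k{a}gowski, P. VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, Adv. Math. 395 (2022).
\bibitem{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).
\bibitem{RR} B. Richter, A. Robinson, \emph{Gamma homology of group algebras and of polynomial algebras}, Contemp. Math. 346 (2004).
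\bibitem{Riedel} F. Riedel, \emph{On the deformation theory of $\mathbb{E}_\infty$-coalgebras}, arXiv:2303.12958.
\bibitem{Smith} J. R. Smith, \emph{Cofree coalgebras over operads}, Topology Appl. 133 (2003).
\bibitem{Sweedler} M. Sweedler, \emph{Hopf algebras}, Benjamin, 1969.
\bibitem{Tamarkin} D. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003).

\end{thebibliography}

\end{document}
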